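\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dn}{2^\omega}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\res}{{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\gb}{\mathfrak b}

\begin{document}

\title{Solovay's partition theorem over an arbitrary ground model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Sacks, $\mathsf E_0$-large, Silver, Miller, Laver and Mathias extensions of any model of ZFC, the new reals split into any prescribed number $\kappa\le 2^{\aleph_0}$ of indiscernible cells, by a partition definable from a ground model well-ordering. In the Sacks case no well-ordering is needed for two cells, but it cannot in general be dropped for three or more. Over $L$ the partition can be made $\varSigma^1_2$, except in the Mathias case.
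\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $V[a]$ be a generic extension of a model $V$ of ZFC by a real $a\in\dn$, and let $U=\dn\smallsetminus V$ be the set of new reals. Call a set \emph{$V$-definable} if it is definable in $V[a]$ with parameters from $V$. Call a partition of $U$ \emph{indiscernible} if any two finite repetition-free tuples of its cells, of equal length, satisfy the same formulas with parameters from $V$. If there are at least two cells, then none of them is $V$-definable, let alone ordinal definable ($\OD$). Can the partition as a whole be definable?

Solovay discovered that it can, with two cells, if $V=L$ and $a$ is a Sacks real. Enayat and Kanovei \cite{EK} published a proof, with a $\varSigma^1_2$ equivalence relation, and added the $\mathsf E_0$-large case. The proof is a recursion of length $\omega_1$. As noted in \cite{EK}, it needs a definable ground model satisfying CH and $V=\OD$. Our main theorem removes CH, reaches every possible number of cells, and prescribes the symmetry among them.

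\begin{theorem}\label{main}
Let $V$ be any model of ZFC, and let $w\in V$ well-order the sets of reals of $V$. Let $a$ be Sacks, $\mathsf E_0$-large, Silver, Miller, Laver or Mathias generic over $V$. Suppose that, in $V$, a group $\Gamma$ of size at most $2^{\aleph_0}$ acts transitively on a nonempty set $\Omega$.

Then in $V[a]$ there is a partition of $U$ into distinct cells $A_\xi$, $\xi\in\Omega$, which is $\OD(w)$ as an unindexed family and has the following property: for every $n$ and $\rho\subseteq\Omega^n$,
\begin{equation}\tag{$*$}
\begin{gathered}
\{\langle A_{\xi_1},\dots,A_{\xi_n}\rangle:\langle\xi_1,\dots,\xi_n\rangle\in\rho\}
\text{ is $V$-definable}\\
\text{iff $\rho\in V$ and $\rho$ is $\Gamma$-invariant.}
\end{gathered}
\end{equation}
In particular, it is true in $V[a]$ that for every cardinal $\kappa$ with $2\le\kappa\le2^{\aleph_0}$ there is an indiscernible $\OD(w)$ partition of $U$ into exactly $\kappa$ cells.
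\end{theorem}

If $V$ satisfies $V=\OD$ and is definable in $V[a]$, then $w$ can be chosen $\OD$, and the partition is $\OD$ outright. For the original two-cell theorem even $V=\OD$ is superfluous, because the partition can be written down explicitly. We order $\dn$ lexicographically.

\begin{theorem}\label{two}
Let $a$ be Sacks or $\mathsf E_0$-large generic over any model $V$ of ZFC. Say that $x,y\in U$ have the \emph{same orientation} if $y=f(x)$ for a strictly increasing continuous map $f$, defined on a closed set and coded in $V$. This is an equivalence relation, definable from $\dn\cap V$ alone. It has exactly two classes, and they are indiscernible.
\end{theorem}

Two is the largest number for which the well-ordering can always be dropped.

\begin{theorem}\label{sharp}
Let $V$ be the extension of $L$ by the Levy collapse of an inaccessible cardinal to $\omega_1$, and let $a$ be Sacks generic over $V$. Then in $V[a]$ every indiscernible partition of $U$ that is ordinal definable from $\dn\cap V$ has at most two cells.
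\end{theorem}

Finally, over $L$ the complexity bound of \cite{EK} holds for every number of cells.

\begin{theorem}\label{light}
Let $a$ be Sacks, $\mathsf E_0$-large, Silver, Miller or Laver generic over $L$, and let $\kappa$ be a cardinal, $2\le\kappa\le\aleph_1$. Then in $L[a]$ there is a lightface $\varSigma^1_2$ equivalence relation on $\dn$ such that $\dn\cap L$ is one class and the other classes form an indiscernible partition of $U$ into $\kappa$ cells.
\end{theorem}

This fails for Mathias forcing, see Remark~\ref{mathias}.

Besides \cite{EK}, the closest earlier work is that of Enayat, Kanovei and Lyubetsky \cite{EKL}. They obtained two-cell partitions, given by $\varPi^1_2$ relations, in the Miller and Laver extensions of $L$, and a weaker result for the Silver extension. Finite $\OD$ families of non-$\OD$ constructibility degrees, and their symmetry groups, were studied by Groszek and Laver \cite{GL}. Those families do not cover the nonconstructible reals. The sources of our methods are listed in Section~\ref{hist}.

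\section{Outline of the proof}

Let $\PP\in V$ be one of the six forcing notions, with Borel sets as conditions. In $V[a]$, let $\Gen$ be the set of reals $x$ that are $\PP$-generic over $V$ and satisfy $V[x]=V[a]$.

\begin{definition}
A \emph{cocycle} on an equivalence relation $E$ is a map $c:E\to\Gamma$ with $c(x,z)=c(x,y)c(y,z)$ whenever $x\mathrel Ey\mathrel Ez$. A cocycle $c:\Gen^2\to\Gamma$ is \emph{full} if it maps $(X\cap\Gen)^2$ onto $\Gamma$ for every condition $X$.
\end{definition}

A definable full cocycle yields a partition satisfying $(*)$ (Section~\ref{coc}). The simplest example has $\Gamma=\{\pm1\}$ and records whether a map sending $x$ to $y$ increases or decreases. It gives Theorem~\ref{two}.

For a general $\Gamma$ we replace a generic real by a filter on $\omega$, which records where the ground model trees through that real split. Any two of these filters are isomorphic. Measuring the growth of the isomorphism gives a chain of equivalence relations whose length is the bounding number $\gb$ of $V$. The cocycle is built along this chain. There are only $\gb$ steps for continuum many requirements, so the main point is that a single step can meet continuum many of them (Lemma~\ref{rich}).

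Theorems \ref{sharp} and \ref{light} are proved in Sections \ref{secsharp} and \ref{seclight}.

\section{Forcing results used in the proof}

We identify reals with subsets of $\omega$, and Borel sets and maps coded in $V$ with their reinterpretations. For $x\ne y$, let $x\wedge y$ be the longest common initial string and $\Delta(x,y)$ its length. Put
\[
\lev(K)=\{\Delta(x,y):x,y\in K,\ x\ne y\}.
\]
A \emph{gauge} is a strictly increasing $g\in\omega^\omega$ with $g(n)>n$ for all $n$. Numbers $m,n$ are \emph{$g$-close} if $m\le g(n)$ and $n\le g(m)$. A set is \emph{$g$-sparse} if no two distinct elements of it are $g$-close.

Each of the forcing notions has its \emph{standard maps} $e:\dn\to\dn$.
\begin{description}
\item[Sacks:] $e(x)=\bigcup_nt_{x\res n}$, where the strings $t_s$, $s\in2^{<\omega}$, satisfy $t_s\we i\subseteq t_{s\we i}$.
\item[$\mathsf E_0$-large:] $e(x)=u_0^{x(0)}\we u_1^{x(1)}\we\cdots$, where $u_n^0<u_n^1$ are strings of equal length. (Here $\mathsf E_0$ is eventual equality.)
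\item[Silver:] the same, with $u^0_n,u^1_n$ differing in exactly one place.
\item[Miller:] $e(x)=\bigcup_nt_{x\cap n}$, where $t_s\subseteq\omega$ is finite for finite $s\subseteq\omega$. For $n$ above all elements of $s$, the set $t_{s\cup\{n\}}$ properly end-extends $t_s$, and its least new element strictly increases with $n$.
\item[Laver:] the same, with exactly one new element.
\item[Mathias:] as for Laver, with the new element depending only on $n$.
\end{description}
Let $\mathbf 1$ be $\dn$ in the first three cases and $[\omega]^\omega$ in the last three. The conditions are the sets $e[\mathbf 1]$, ordered by inclusion. We say that $e$ is \emph{into $X$} if $e[\mathbf 1]\subseteq X$.

Standard maps are continuous injections and are closed under composition. The map $Y\mapsto e[Y]$ is an isomorphism of $\PP$ onto a set dense below $e[\mathbf 1]$. Hence standard maps of $V$ send $\Gen$ into $\Gen$, and every condition meets $\Gen$.

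We use the following well-known facts, see \cite{Zap,KSZ}. The third is the usual form of minimality of the generic real; see also \cite{Gri,Mil,Gray}.
\begin{itemize}
\item[(P1)] $\PP$ preserves $\omega_1$. Given dense sets $D_k$, $k<\omega$, every condition has a subcondition which, for each $k$, is covered by countably many members of $D_k$.
\item[(P2)] Every condition has a subcondition contained in or disjoint from a given Borel set, and one on which a given Borel map is continuous.
\item[(P3)] Except in the Mathias case, every Borel map from a condition to $\dn$ is 1-1 or constant on a subcondition.
\item[(P4)] In the last three cases, any statement can be decided by shrinking a condition without changing its stem $t_\varnothing$.
\end{itemize}

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(a)] Every real of $V[a]$ is $f(a)$ for a continuous $f:\dn\to\dn$ coded in $V$.
\item[\rm(b)] In $V$, for every gauge $g$, the conditions $Y$ with $\lev(Y)$ $g$-sparse are dense.
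\item[\rm(c)] In $V$, every condition $X$ has a gauge $h$ with the following property. If $h(0)\le m_0$ and $h(m_n)\le m_{n+1}$ for all $n$, then there is a standard $e$ into $X$ such that $\Delta(x,y)=n$ implies $m_n\le\Delta(e(x),e(y))<h(m_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the first three cases this is the usual continuous reading of names. In the last three, let $\dot b$ name a real, and shrink a given standard map in $\omega$ steps. At step $n$ the sets $t_s$, $s\subseteq n$, are fixed. By (P4), shrink each of the finitely many conditions $\{e(x):x\in\mathbf 1,\ x\cap n=s\}$, keeping its stem $t_s$, so that it decides $\dot b(n)$. In the Mathias case do this successively, with a common infinite part. The limit map $e$ gives a condition forcing that $\dot b(n)$ depends only on $e^{-1}(\dot a)\cap n$. Now $e^{-1}$ is continuous on the compact set $e[\dn]$, and continuous maps on closed sets extend to $\dn$.

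(b) Choose the splittings of $Y$ one at a time, each far above those already chosen.

(c) In the Sacks case, choose $h$ so that every node of length $m$ of the tree of $X$ has a splitting extension of length $<h(m)$. In the next two cases, let $[m,h(m))$ contain the positions of a whole block $u_j^i$ of $X$. Use these splittings in the intervals $[m_n,h(m_n))$ and suppress all others.

In the last three cases, let $t_\varnothing\subseteq h(0)$, and let every $t_s\subseteq m$ have an extension $t_{s\cup\{j\}}$ whose new elements lie in $[m,h(m))$. Use such an extension, with $m=m_n$, whenever $n\in x$. Note for later use that $e(x)\smallsetminus t_\varnothing$ is then covered by the intervals $[m_n,h(m_n))$, $n\in x$, and meets each of them.
\end{proof}

By (a), (P3) and genericity, except in the Mathias case,
\begin{equation}\label{inj}
\begin{gathered}
\text{every $b\in U$ is $f(a)$ for a continuous $f$ coded in $V$}\\
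\text{that is 1-1 on a condition containing $a$.}
\end{gathered}
\end{equation}

Every object coded in $V$ by a set of reals is $\OD(w)$ in $V[a]$. The set $\Gen$ is $\OD(w)$ too. Indeed, the field of $w$ gives all dense sets of $V$, and by (a) a generic $x$ lies in $\Gen$ iff every real is the image of $x$ under a continuous map coded in $V$.

\section{From cocycles to partitions}\label{coc}

Fix $\Gamma$ and $\Omega$ as in Theorem~\ref{main}, and a point $o\in\Omega$.

\begin{lemma}\label{part}
In $V[a]$, let $Q$ be an equivalence relation on $U$ and $c$ a full cocycle, both $V$-definable. Suppose that every $Q$-class meets $\Gen$, and that
\[
x\mathrel Qy\iff c(x,y)o=o\qquad(x,y\in\Gen).
\]
Then the $Q$-classes can be indexed bijectively by $\Omega$ so that $(*)$ holds.
\end{lemma}

\begin{proof}
All members of $\Gen$ generate the same extension. So the forcing theorem gives the following \emph{transfer principle}: a $V$-definable property of $x\in\Gen$ holds throughout $X\cap\Gen$ for all sufficiently strong conditions $X\ni x$.

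We claim that if $x\in X\cap\Gen$ and $\gamma\in\Gamma$, then $c(x,y)=\gamma$ for some $y\in X\cap\Gen$. Otherwise, by transfer, this fails for all $x\in X'\cap\Gen$, for some $X'\subseteq X$. That contradicts fullness on $X'$.

For $x\in\Gen$, let $A^x_\xi$ be the $Q$-class of those $y\in\Gen$ for which $c(x,y)o=\xi$. By the claim and transitivity, $\xi\mapsto A^x_\xi$ is a bijection of $\Omega$ onto $U/Q$. Moreover
\begin{equation}\label{shift}
A^y_\xi=A^x_{c(x,y)\xi}.
\end{equation}
Put $A_\xi=A^a_\xi$. If $\rho\in V$ is invariant, then by \eqref{shift} its image under $\xi\mapsto A^x_\xi$ does not depend on $x$, so it is $V$-definable.

Conversely, take a $V$-definable relation on the cells, and let $\rho^x$ be its preimage under $\xi\mapsto A^x_\xi$. Suppose $\vec\xi\in\rho^a$. By transfer there is $X\ni a$ with $\vec\xi\in\rho^y$ for all $y\in X\cap\Gen$. By the claim and \eqref{shift}, $\gamma\vec\xi\in\rho^a$ for all $\gamma$. Thus $\rho^a$ is invariant, and $\rho^x=\rho^a$ for all $x\in\Gen$. As every condition meets $\Gen$, we have $\vec\xi\in\rho^a$ iff some condition forces $\vec\xi\in\rho^{\dot a}$. Hence $\rho^a\in V$.
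\end{proof}

If $\Omega=\kappa$ and $\Gamma$ consists of the permutations with finite support, then $(*)$ implies that the partition is indiscernible. Also $(2^{\aleph_0})^{V[a]}\le(2^{\aleph_0})^V$ by Lemma~\ref{basic}(a). So the last assertion of Theorem~\ref{main} follows from the first.

\section{Monotone maps, the two-cell case}

Here $\PP$ is the Sacks or the $\mathsf E_0$-large forcing, and monotone means strictly monotone. All standard maps are increasing, and an $\mathsf E_0$-large standard map is also a Sacks standard map.

We use the Carlson--Simpson lemma \cite{CS}: for every finite colouring of $2^{<\omega}$ there are a string $v$ and words $v_n$ over $\{0,1,*\}$, each beginning with $*$, such that all strings $v\we v_0(i_0)\we\cdots\we v_{n-1}(i_{n-1})$, $n\ge0$, have the same colour. Here $v_j(i)$ results from substituting $i\in\{0,1\}$ for $*$.

\begin{lemma}\label{mono}
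A continuous injection $f$ from a condition to $\dn$ is monotone on a subcondition.
\end{lemma}

\begin{proof}
Composing with a standard map, assume that the condition is $\dn$. By continuity and injectivity, choose $n_0<n_1<\cdots$ so that, for $s\in2^{n_j}$ and $k=n_{j+1}-n_j-1$, the order between $f(s\we0\we0^k\we z)$ and $f(s\we1\we0^k\we z')$ does not depend on $z,z'$.

Let $e_1(x)=\{n_j:j\in x\}$. For $x<y$, the order between $fe_1(x)$ and $fe_1(y)$ depends only on $x\wedge y$. This is a colouring of $2^{<\omega}$ in two colours. Take $v,v_n$ for it, and put $e_2(x)=v\we v_0(x(0))\we v_1(x(1))\we\cdots$. All strings $e_2(x)\wedge e_2(y)$ have one colour. So $f$ is monotone on $e_1e_2[\dn]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
The monotone continuous maps with closed domain, coded in $V$, are closed under inverses and composition. By \eqref{inj}, Lemma~\ref{mono} and genericity, any $x\in U$ is sent to any $y\in U$ by such a map. Put $c(x,y)=1$ if the map increases, and $c(x,y)=-1$ if it decreases.

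This is unambiguous. An increasing and a decreasing map agree in at most one point, and if both are coded in $V$ then this point lies in $V$. Clearly $c$ is a cocycle, definable from $\dn\cap V$.

Complementation is decreasing and induces an automorphism of $\PP$. So if $e$ is a standard map into $X$, then $e(a)$ and $e(\omega\smallsetminus a)$ lie in $X\cap\Gen$ and have opposite orientations. Thus $c\res\Gen^2$ is full, there are two classes, and both meet $\Gen$. Apply Lemma~\ref{part} with $\Gamma=\Omega=\{\pm1\}$.
\end{proof}

\section{Filters of splitting levels}

We return to all six forcing notions and argue in $V[a]$. For $x\in U$ let
\[
R_x=\{A\in\mathcal P(\omega)\cap V:\ \lev(K)\subseteq A\text{ for some closed $K\ni x$ coded in $V$}\}.
\]
Every such $K$ is infinite, so $R_x$ is a proper filter in $\mathcal P(\omega)\cap V$. It contains the cofinite sets. Put
\[
\cR=\{R_x:x\in\Gen\},\qquad \cR_X=\{R_x:x\in X\cap\Gen\}.
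\]
By Lemma~\ref{basic}(b), each $R\in\cR$ contains a $g$-sparse set for every gauge $g\in V$. If $\pi\in V$ is a partial injection of $\omega$ with domain in $R$, write $\pi R=\{B\in\mathcal P(\omega)\cap V:\pi^{-1}[B]\in R\}$.

\begin{lemma}\label{iso}
Let $f$ be a continuous injection on a closed set $K$, coded in $V$. Suppose that $x\in K$ and $y=f(x)$ both lie in $\Gen$. Then $R_y=\pi R_x$ for a partial injection $\pi\in V$ consisting of pairs $\langle\Delta(z,z'),\Delta(f(z),f(z'))\rangle$ with $z,z'\in K$.
\end{lemma}

\begin{proof}
By compactness there is a gauge $g\in V$ such that the two entries of any such pair are $g$-close. Since $x$ and $y$ are generic, we can shrink $K$ around $x$ so that both $\lev(K)$ and $\lev(f[K])$ are $g\circ g$-sparse. The set $\pi$ of all the pairs is then a bijection of $\lev(K)$ onto $\lev(f[K])$. For closed $K'\subseteq K$ coded in $V$ and containing $x$, it maps $\lev(K')$ onto $\lev(f[K'])$. These sets generate $R_x$ and $R_y$ respectively.
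\end{proof}

The lemma applies to any $x,y\in\Gen$. Indeed, Lemma~\ref{basic}(a) gives continuous $f,f'$ with $y=f(x)$ and $x=f'(y)$, and we take $K=\{z:f'f(z)=z\}$. Consequently, for each $R\in\cR$,
\begin{equation}\label{wo}
\text{$\cR$ has a well-ordering uniformly definable from $w$ and $R$.}
\end{equation}
Namely, order the filters $R'$ by the $w$-least $\pi$ with $R'=\pi R$.

\begin{lemma}\label{all}
For every $b\in U$ the filter $R_a$ is $\OD(w,b)$.
\end{lemma}

\begin{proof}
Except in the Mathias case, $a$ itself is $\OD(w,b)$ by \eqref{inj}. Let $a$ be Mathias generic. The sets $B\in V$ with $a\subseteq^*B$ form an ultrafilter of $\mathcal P(\omega)\cap V$. It is contained in $R_a$, hence equal to $R_a$.

Write $b=f(a)$ as in Lemma~\ref{basic}(a). Take a gauge $g\in V$ such that $f(x)\res(m+1)$ depends only on $x\cap g(m)$, and $\Delta(f(s),f(t))\le g(n)$ whenever $s,t\subseteq n+1$ and $f(s)\ne f(t)$.

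For any $A\subseteq\omega$, every $m\in\lev(f[\mathcal P(A)])$ is $g$-close to an element of $A$. Indeed, $m=\Delta(f(s),f(t))$ for some $s,t\subseteq A\cap g(m)$, and $\max(s\cup t)$ is such an element.

Choose $A_0\in V$ including $a$ and $g\circ g$-sparse apart from a finite set. A large $m$ is $g$-close to at most one element of $A_0$; call it $p(m)$ if it exists. The partial map $p\in V$ is finite-to-one. If $a\subseteq A\subseteq A_0$ and $A\in V$, then $b\in f[\mathcal P(A)]$, so $p^{-1}[A]\in R_b$. Hence $p^{-1}[B]\in R_b$ for all $B\in R_a$. As $R_a$ is an ultrafilter and $R_b$ is proper, $R_a=\{B\in\mathcal P(\omega)\cap V:p^{-1}[B]\in R_b\}$.
\end{proof}

\section{An increasing system of length $\gb$}

In $V$, fix an unbounded sequence of gauges $g_\alpha$, $\alpha<\gb$, such that $g_\alpha$ eventually dominates every finite iterate of $g_\beta$ whenever $\beta<\alpha$. Recall that $\gb$ is regular and uncountable in $V$. For any $k\in\omega^\omega\cap V$ and all large $\alpha$, we have $g_\alpha(m)\ge k(m)$ infinitely often. The sequence is $\OD(w)$.

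For $R,R'\in\cR$ let $R\approx_\alpha R'$ mean that either $R=R'$, or $R'=\pi R$ for some $\pi\in V$ all of whose pairs are $g$-close, where $g$ is a finite iterate of some $g_\beta$, $\beta<\alpha$. Finite sets can be removed from the domain of $\pi$, so this is an equivalence relation. The relations increase with $\alpha$, are continuous at limits, and begin with equality.

\begin{lemma}\label{chain}
\begin{itemize}
\item[\rm(i)] The union of the relations $\approx_\alpha$, $\alpha<\gb$, is $\cR^2$.
\item[\rm(ii)] Every $\approx_\alpha$-class $C$ has an element $R^C$ uniformly definable from $w,\alpha,C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R'=\pi R$, and let $k\in V$ be a gauge for which all pairs of $\pi$ are $k$-close. Put $B_\alpha=\{\ell:k(\ell)\le g_\alpha(\ell)\}$.

Given a condition $X$, take $h$ from Lemma~\ref{basic}(c). For some $\alpha$ we can choose the numbers $m_n$ there so that $g_\alpha(m_n)\ge k(h(m_n))$. All intervals $[m_n,h(m_n))$ then lie in $B_\alpha$, so $X$ has a subcondition $Y$ with $\lev(Y)\subseteq B_\alpha$. By genericity, $B_\alpha\in R\cap R'$ for all large $\alpha$. The restriction of $\pi$ to $B_\alpha\cap\pi^{-1}[B_\alpha]$ witnesses $R\approx_{\alpha+1}R'$.

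(ii) Let $A$ be the $w$-least $g_\alpha$-sparse set belonging to some member of $C$. This member is unique. Indeed, suppose that $A\in R\cap R'$ and that $\pi$ witnesses $R\approx_\alpha R'$. For large $n\in A\cap\pi^{-1}[A]$ the numbers $n,\pi(n)$ are $g_\alpha$-close, hence equal. So $\pi$ is the identity on a set in $R$, and $R'=R$.
\end{proof}

\begin{lemma}\label{rich}
For every condition $X$ there are in $V$ an ordinal $\delta<\gb$, sets $W_r\subseteq\omega$, and standard maps $e_r$ into $X$, for $r\in\dn\cap V$, such that:
\begin{itemize}
\item[\rm(i)] $W_r\in R_{e_r(a)}$;
\item[\rm(ii)] all the filters $R_{e_r(a)}$ lie in one $\approx_{\delta+1}$-class;
\item[\rm(iii)] if $R,R'\in\cR$, $W_r\in R$, $W_{r'}\in R'$ and $r\ne r'$, then $R\not\approx_\delta R'$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in $V$, with $h$ from Lemma~\ref{basic}(c). Let $\alpha_0=0$. Given $\alpha_n$, put
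\[
k_n(m)=g_{\alpha_n}(h(m))+1,
\]
and choose $\alpha_{n+1}>\alpha_n$ so that $g_{\alpha_{n+1}}$ infinitely often exceeds the iterate $k_n^{2^n}$. Let $\delta=\sup_n\alpha_n<\gb$. Choose numbers $M_n$ with $M_0\ge h(0)$, $M_{n+1}\ge g_\delta(M_n)$,
\[
k_n^{2^n}(M_n)\le g_\delta(M_n),\qquad
g_{\alpha_i}(\ell)\le g_{\alpha_n}(\ell)\quad(i\le n,\ \ell\ge M_n).
\]

The \emph{windows of rank $n$} are the $2^n$ intervals $[m,h(m))$ with $m=k_n^j(M_n)$, $j<2^n$. Index them as $I_s$ by the binary strings $s$ of length $n$. They lie in $[M_n,g_\delta(M_n)]$, so any two numbers from windows of equal rank are $g_\delta$-close. On the other hand, if $\ell$ lies in a window of rank $n$ and $\ell'$ in any later window, then
\begin{equation}\label{far}
\ell'>g_{\alpha_n}(\ell)\ge g_{\alpha_i}(\ell)\qquad(i\le n).
\end{equation}

Let $W_r=\bigcup_nI_{r\res n}$, and let $e_r$ be given by Lemma~\ref{basic}(c) for the intervals $I_{r\res n}$. Then $\lev(e_r[\dn])\subseteq W_r$, which gives (i). Lemma~\ref{iso}, applied to $e_{r'}\circ e_r^{-1}$, gives (ii).

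If $r\ne r'$, then $W_r$ and $W_{r'}$ share only finitely many windows. By \eqref{far}, for each $i$ only finitely many pairs in $W_r\times W_{r'}$ are $g_{\alpha_i}$-close. Every iterate of a $g_\beta$, $\beta<\delta$, is eventually dominated by some $g_{\alpha_i}$. This gives (iii).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Passing to an isomorphic copy in $V$, assume that $\Gamma$, $\Omega$ and the action are coded by a set of reals. They are then $\OD(w)$. Argue in $V[a]$.

Let $\theta$ be the least ordinal that has an $\OD(w,R)$ map onto $\dn\cap V$, where $R\in\cR$. By \eqref{wo}, $\theta$ does not depend on $R$. We use $\theta$ because the continuum of $V$ may be collapsed.

We define a cocycle $c$ on $\approx_\alpha$ by recursion on $\alpha<\gb$, starting with $c(R,R)=1$ and taking unions at limits. Suppose that $c$ is defined on $\approx_\alpha$. Let $D$ be an $\approx_{\alpha+1}$-class, and call the $\approx_\alpha$-classes inside $D$ its \emph{children}. In each child we shall choose one point $R$ and a value $d(R)\in\Gamma$. We then put $d(R')=d(R)c(R,R')$ for the other points $R'$ of that child. The formula
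\[
c(R,R')=d(R)^{-1}d(R')\qquad(R,R'\in D)
\]
extends $c$ to a cocycle on $D^2$.

To make the choices, let $\langle X_i,\gamma_i\rangle$, $i<\theta$, be the least $\OD(w,R^D)$ enumeration of $\PP\times\Gamma$, repetitions allowed. Proceed by recursion on $i<\theta$. If there are $R,R'\in D\cap\cR_{X_i}$ lying in two distinct children not used so far, take the least such pair in the well-ordering \eqref{wo} given by $R^D$. Put
\[
d(R)=1,\qquad d(R')=\gamma_i,
\]
and declare both children used. Otherwise do nothing. At the end, put $d(R^C)=1$ for every unused child $C$.

All choices are uniformly definable. By Lemma~\ref{chain}(i) we obtain an $\OD(w)$ cocycle $c:\cR^2\to\Gamma$.

We claim that $c$ maps $(\cR_X)^2$ onto $\Gamma$ for every condition $X$. Take $\delta,W_r,e_r$ from Lemma~\ref{rich}, and let $D$ be the $\approx_{\delta+1}$-class of the filters $R_{e_r(a)}$. Send a child of $D$ to $r$ if one of its members contains $W_r$. By Lemma~\ref{rich} this is a well-defined partial map, and it sends the children meeting $\cR_X$ onto $\dn\cap V$. It is $\OD(w,R^D)$.

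Given $\gamma$, consider a step $i<\theta$ of the recursion for $D$ with $\langle X_i,\gamma_i\rangle=\langle X,\gamma\rangle$. Suppose that nothing was done at this step. Then all children meeting $\cR_X$, with at most one exception, had already been used. So there is an $\OD(w,R^D)$ partial map from $(i+1)\times2$ onto $\dn\cap V$. Hence $i$ is infinite, and there is a constructible bijection between $i$ and $(i+1)\times2$. This contradicts the minimality of $\theta$. Thus step $i$ produced $R,R'\in\cR_X$ with $c(R,R')=\gamma$, as claimed.

Define $u:U\to\cR$ as follows. If $x\in\Gen$, let $u(x)=R_x$. Otherwise let $u(x)$ be the least $\OD(w,x)$ element of $\cR$, which exists by Lemma~\ref{all}. Put
\[
x\mathrel Qy\iff c(u(x),u(y))o=o.
\]
This is an $\OD(w)$ equivalence relation on $U$, and each class meets $\Gen$. By the claim, the cocycle $\langle x,y\rangle\mapsto c(R_x,R_y)$ on $\Gen^2$ is full. Lemma~\ref{part} completes the proof.
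\end{proof}

\section{Three cells need a parameter}\label{secsharp}

Let $V$ and $a$ be as in Theorem~\ref{sharp}. All standard maps below are Sacks maps of $V$. We have $U=\Gen$ by \eqref{inj}, since homeomorphisms of perfect sets preserve Sacks genericity.

Call a standard map \emph{strong} if $|t_s|$ depends only on $|s|$. Strong maps correspond to the infinite strong subtrees of $2^{<\omega}$, which form a topological Ramsey space by Milliken \cite{Milliken}. In the Solovay model all subsets of this space are Ramsey; see Yung \cite{Yung}. Thus the following holds in $V$, and it is all we use about $V$.
\begin{itemize}
\item[(M)] For every $\OD$ colouring of the strong maps in finitely many colours, there is a strong $e$ such that all maps $e\circ e'$, $e'$ strong, have the same colour.
\end{itemize}

Let $N_2:2^{<\omega}\to\omega$ enumerate the strings by length and then lexicographically. Define two more enumerations by $N_0(\varnothing)=N_1(\varnothing)=0$ and
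\[
N_0(i\we s)=2N_2(s)+1+i,\qquad N_1(i\we s)=2N_2(s)+2-i.
\]
A standard map with strings $t_s$ has \emph{type $j$} if $N_2(t_s)$ strictly increases with $N_j(s)$. An example is
\[
\varphi_j(x)=\{N_j(x\res n):x(n)=1\},
\]
for which $\Delta(\varphi_j(x),\varphi_j(y))=N_j(x\wedge y)$.

\begin{lemma}\label{env}
If $d$ has type $j$, then $\varphi_2\circ d=e'\circ\varphi_j$ for a strong $e'$.
\end{lemma}

\begin{proof}
Let $t_s$ be the strings of $d$, and define an increasing $\ell\in\omega^\omega$ by $\ell(N_j(s))=N_2(t_s)$. Then
\[
\varphi_2d(x)(\ell(m))=\varphi_j(x)(m),\qquad
\Delta(\varphi_2d(x),\varphi_2d(y))=\ell\bigl(\Delta(\varphi_j(x),\varphi_j(y))\bigr).
\]
So $t'_{\varphi_j(x)\res m}=\varphi_2d(x)\res\ell(m)$ is well defined, and $t'_u\we i\subseteq t'_{u\we i}$ where both are defined. For the remaining strings, let $t'_{u\we i}$ be $t'_u\we i$ padded with zeros to length $\ell(|u|+1)$. These strings define $e'$.
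\end{proof}

Say that a pair $x<y$ in $U$ has \emph{type $j$}, where $j=0,1$, if $x=d(0\we z)$ and $y=d(1\we z)$ for some $z\in U$ and some $d$ of type $j$.

\begin{lemma}\label{types}
Let $x<y$ in $U$ have the same orientation, witnessed by $y=f(x)$. Then the pair has type $0$ or type $1$. If $\Delta(f(z),f(z'))>\Delta(z,z')$ for all $z\ne z'$ in the domain of $f$, it has type $0$. If the reverse strict inequality always holds, it has type $1$.
\end{lemma}

\begin{proof}
Put $t_\varnothing=x\wedge y$. Let $X$ be any condition in the domain of $f$ such that the points of $X$ extend $t_\varnothing\we0$ and those of $f[X]$ extend $t_\varnothing\we1$. By Galvin's theorem on open colourings of pairs \cite[19.7]{Kec}, shrink $X$ so that the truth value of
\[
N_2(z\wedge z')<N_2(f(z)\wedge f(z'))
\]
is the same for all $z\ne z'$ in $X$.

Let $X_\varnothing=X$, and treat the strings $s$ in the order $N_2$. Pick $z<z'$ in $X_s$ so close that $t_{0\we s}=z\wedge z'$ and $t_{1\we s}=f(z)\wedge f(z')$ are longer than all strings chosen before. Let $X_{s\we i}$ consist of the points of $X_s$ that extend $t_{0\we s}\we i$ and whose images extend $t_{1\we s}\we i$. These sets are nonempty, since $f$ increases, and relatively clopen.

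The resulting map $d$ satisfies $d(0\we z)\in X$ and $d(1\we z)=f(d(0\we z))$. It has type $0$ if the displayed inequality holds, and type $1$ otherwise. As $x$ is generic, it equals $d(0\we z)$ for one such $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $Q$ be the equivalence relation of the partition. Fix a definition of $Q$ from ordinals and $\dn\cap V$, and use it to read $Q$ in the forcing language. Colour a strong $e$ by recording, for $j=0,1$, whether $\mathbf 1$ forces
\[
e\varphi_j(0\we\dot a)\mathrel Q e\varphi_j(1\we\dot a),
\]
forces its negation, or does neither. This colouring is $\OD$ in $V$. Take $e$ from (M), put $J=e\circ\varphi_2$, and write $x\mathrel{Q^*}y$ for $J(x)\mathrel QJ(y)$.

By Lemma~\ref{env}, the forcing status of the statement $d(0\we\dot a)\mathrel{Q^*}d(1\we\dot a)$ is the same for all $d$ of type $j$. It is not ``neither''. Indeed, given $d$ of type $j$, some condition $k[\dn]$ with $k$ of type $2$ decides the statement. Then $d'(i\we x)=d(i\we k(x))$ has type $j$, and $\mathbf 1$ decides the statement for $d'$. So for each $j=0,1$, either all pairs of type $j$ are $Q^*$-equivalent or none is.

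Suppose that none is, for both $j$. By Lemma~\ref{types} and Theorem~\ref{two}, each cell meets $J[\dn]$ in at most two points. The infinitely many cells that meet $J[\dn]$ are then $V$-definably ordered by their least points in this set. This contradicts indiscernibility.

Suppose that all pairs of type $0$ are equivalent. Let $x,y$ have the same orientation, witnessed by $y=f(x)$. By compactness there is a standard $k$, with range above both $x$ and $y$, such that $\Delta(k(z),k(z'))$ exceeds both $\Delta(z,z')$ and $\Delta(f(z),f(z'))$ on the domain of $f$. By Lemma~\ref{types}, the pairs $x,k(x)$ and $y,k(x)$ have type $0$. Hence $x\mathrel{Q^*}y$. If instead all pairs of type $1$ are equivalent, argue in the same way with the range of $k$ below $x$ and $y$.

Thus either one or two cells meet $J[\dn]$. By indiscernibility, all cells meet it.
\end{proof}

\section{Borel systems, the constructible case}\label{seclight}

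Let $V=L$, exclude the Mathias case, and let $\Gamma$ be the group of finitely supported permutations of $\kappa\le\omega_1$, with $o=0$. Until the final proof we work in $L$. We use the Luzin--Novikov and Feldman--Moore theorems freely.

In the Sacks, Miller and Laver cases, let $F$ be equality, and call only the empty set \emph{small}. In the other two cases let $F$ be $\mathsf E_0$. In the $\mathsf E_0$-large case, a Borel set is \emph{small} if it is covered by countably many Borel partial $\mathsf E_0$-transversals. In the Silver case, it is \emph{small} if it is covered by countably many Borel sets none of which contains two reals differing in exactly one place. In these two cases a Borel set is small iff it contains no condition \cite[Section 4.7]{Zap}.

In all cases, small sets are closed under countable unions and $F$-saturation, and generic reals avoid them. A map $f$ \emph{preserves $F$} if $x\mathrel Fy$ implies $f(x)\mathrel Ff(y)$. Standard maps preserve $F$.

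\begin{lemma}\label{canon}
Let $X$ be a condition.
\begin{itemize}
\item[\rm(i)] Every countable Borel equivalence relation $E$ on $X$ is included in $F$ on a subcondition.
\item[\rm(ii)] For every Borel injection $f:X\to\dn$ there is a condition $Y\subseteq X$ such that $f[Y]$ is small or $f\res Y$ preserves $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is trivial if $F$ is equality. In the Sacks case, (i) follows from Silver's dichotomy. In the $\mathsf E_0$-large case, every countable Borel equivalence relation is equality or $\mathsf E_0$ on a subcondition \cite[Theorem 7.1]{KSZ}. This gives (i), and gives (ii) when applied to the relation $f(x)\Eo f(y)$.

\emph{Miller and Laver cases.} Cover $E$ by the graphs of Borel maps $f_k$. By Lemma~\ref{basic}(a), applied to a real coding all $f_k(a)$, and by (P2), we may shrink $X$ and assume that each $f_k$ is continuous on $\dn$. In Lemma~\ref{basic}(c), let the $m_n$ grow so fast that for $n\ge1$ and $k\le n$:
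\begin{itemize}
\item[--] if $s\subseteq h(m_{n-1})$ and $f_k(s)\not\subseteq h(m_{n-1})$, then $f_k(s)$ meets $[h(m_{n-1}),m_n)$;
\item[--] $f_k(x)\cap h(m_n)$ depends only on $x\cap m_{n+1}$.
\end{itemize}
Let $e$ be the resulting map. Suppose that $n\in y\smallsetminus x$ and $n\ge\max(k,1)$. Then $s=e(x)\cap m_{n+1}$ is included in $h(m_{n-1})$, and $f_k(e(x))$ agrees with $f_k(s)$ below $h(m_n)$. But $e(y)$ meets $[m_n,h(m_n))$ and misses $[h(m_{n-1}),m_n)$. So $f_k(e(x))\ne e(y)$. Now take $e[Z]$, where $Z$ is a Laver condition whose members are pairwise almost disjoint.

\emph{Silver case.} We claim that, given Borel partial maps $f_k$ and $N\in\omega^\omega$, there is a condition $Y\subseteq X$ with free coordinates $n_0<n_1<\cdots$ such that
\begin{equation}\label{tail}
\text{if $k<N(n_i)$ and $x,f_k(x)\in Y$, then $x$ and $f_k(x)$ agree above $n_i$.}
\end{equation}
Suppose that $n_0,\dots,n_i$ are fixed. For each $k<N(n_i)$ and strings $s,t$ of length $n_i+1$, consider the partial map $z\mapsto z'$ given by $f_k(s\we z)=t\we z'$. By (P2), shrink the part of the condition above $n_i$ so that on it this map is nowhere defined, or the identity, or continuous without fixed points. In the last case shrink further, so that this part is disjoint from its image. After these finitely many steps choose $n_{i+1}$. The fusion satisfies \eqref{tail}.

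Taking $N(n)=n$ and maps $f_k$ covering $E$ gives (i).

For (ii), assume $f$ continuous. Choose $N$ so that $\Delta(f(x),f(y))<N(\Delta(x,y))$ on $X$, and let $f_k(x)=f^{-1}(f(x)\mathbin\triangle\{k\})$. By \eqref{tail}, if $x,y\in Y$ and $f(x),f(y)$ differ in exactly one place, then so do $x,y$. Hence $f$ sends small subsets of $Y$ to small sets. If $f[Y]$ is not small, it contains a condition $Z$. By (i), shrink $Z$ so that $f^{-1}(z)\Eo f^{-1}(z')$ implies $z\Eo z'$ on $Z$. The set $f^{-1}[Z]$ is not small, so it contains a condition, and there $f$ preserves $F$.
\end{proof}

\begin{definition}
A \emph{system} $\langle G,E,c,Q\rangle$ consists of:
\begin{itemize}
\item[--] an $F$-invariant Borel set $G\subseteq\dn$ with small complement;
\item[--] a countable Borel equivalence relation $E$ on $G$ including $F\res G$;
\item[--] a Borel cocycle $c:E\to\Gamma$ with countable range, equal to $1$ on $F\res G$;
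\item[--] a countable Borel equivalence relation $Q\supseteq F$ on $\dn$ such that, for $x,y\in G$, we have $x\mathrel Qy$ iff $x\mathrel Ey$ and $c(x,y)o=o$.
\end{itemize}
A system $\langle G',E',c',Q'\rangle$ \emph{extends} it if $G'\subseteq G$, $Q\subseteq Q'$, $E\res G'\subseteq E'$, and $c'=c$ on $E\res G'$.
\end{definition}

For instance, $\langle\dn,F,1,F\rangle$ is a system. A countable chain of systems has a common extension. Intersect the sets $G$, take the unions of the relations $E$ and the cocycles restricted to this intersection, and take the union of the relations $Q$.

\begin{lemma}\label{ext}
Let a system, a condition $X\subseteq G$ and $\gamma\in\Gamma$ be given. Each of the following can be achieved by some condition $Y\subseteq X$ and some extension of the system.
\begin{itemize}
\item[\rm(i)] Given a Borel injection $f:X\to G$ preserving $F$, with no $x$ $E$-equivalent to $f(x)$: $G'=G$, and $y\mathrel{E'}f(y)$, $c'(y,f(y))=\gamma$ for all $y\in Y$.
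\item[\rm(ii)] For some standard $e$ into $X$: $G'=G$, and $y\mathrel{E'}e(y)$, $c'(y,e(y))=\gamma$ for all $y\in Y$.
\item[\rm(iii)] Given any Borel injection $f:X\to\dn$, for some standard $e$: $y\mathrel{E'}e(y)$ and $f(y)\mathrel{Q'}e(y)$ for all $y\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{canon}(i), choose $Y$ on which the equivalence relation generated by $E$ and the graph of $f$ is included in $F$. For $x,y\in Y$, the relation $f(x)\mathrel Ef(y)$ then implies $x\mathrel Fy$, and so $f(x)\mathrel Ff(y)$. Also $x\mathrel Ef(y)$ is impossible, as it would give $x\mathrel Fy$ and $y\mathrel Ef(y)$.

Let $S$ be the $E$-saturation of $f[Y]$; it is disjoint from $Y$. Choose a Borel $p:S\to Y$ with $f(p(z))\mathrel Ez$, and put $d(z)=\gamma\,c(f(p(z)),z)$. On $G\smallsetminus S$ put $p(z)=z$ and $d(z)=1$. Define
\[
z\mathrel{E'}z'\iff p(z)\mathrel Ep(z'),\qquad
c'(z,z')=d(z)^{-1}c(p(z),p(z'))\,d(z').
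\]
If $z\mathrel Ez'$ in $S$, then $c(p(z),p(z'))=c(fp(z),fp(z'))=1$, so $c'(z,z')=c(z,z')$. Similarly $c'(y,f(y))=\gamma$ on $Y$.

Let $Q'$ be generated by $Q$ and the equivalence relation $\{\langle z,z'\rangle\in E':c'(z,z')o=o\}$ on $G$. The latter includes $Q\res G$, so it equals $Q'\res G$.

(ii) Take the maps $e_r$ of Lemma~\ref{rich}. It is forced that the uncountably many reals $e_r(\dot a)$ are distinct and lie in $G$. So for some $r$ a subcondition of $X$ forces that $e_r(\dot a)\in G$ is not $E$-equivalent to $\dot a$. By (P2), this holds at all points of a further subcondition. Apply (i) to $e_r$ there.

(iii) Write $Q$ as the union of the graphs of Borel bijections $q_k$.

\emph{Case 1:} for some $k$, the map $f'=q_k\circ f$ preserves $F$ and takes values in $G$ on a condition $Y\subseteq X$. Shrinking $Y$, and using (i) if necessary, we may assume that $y\mathrel Ef'(y)$ on $Y$ and that $c(y,f'(y))$ has a constant value $\gamma'$. Apply (ii) to $Y$ and $\gamma'$. On the resulting condition $c'(f'(y),e(y))=1$, hence $f(y)\mathrel{Q'}e(y)$.

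\emph{Case 2:} otherwise. By (P2) and Lemma~\ref{canon}(ii), for each $k$ the conditions $Y$ with $q_kf[Y]$ small are dense below $X$. By (P1) there is $Y\subseteq X$ such that the $Q$-saturation $S$ of $f[Y]$ is small. Put $G'=G\smallsetminus S$, and restrict $E$ and $c$ to $G'$. Shrink $Y$ so that $Y\subseteq G'$ and $f(x)\mathrel Qf(y)$ implies $x\mathrel Fy$ on $Y$.

Let $Q'$ be generated by $Q$ and the graph of $f\res Y$. Each $Q$-class inside $S$ is joined to at most one $Q$-class, and that one lies outside $S$. So no two classes outside $S$ are merged, and $Q'\res G'=Q\res G'$. Let $e$ be the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{light}]
In $L$, list all pairs $\langle X,\gamma\rangle$, and all pairs $\langle X,f\rangle$ with $f$ a Borel injection on $X$, in the constructibility order of their codes. Build a chain of systems $\langle G_\alpha,E_\alpha,c_\alpha,Q_\alpha\rangle$, $\alpha<\omega_1$, starting with $\langle\dn,F,1,F\rangle$. At a successor step, take the next pair, shrink $X$ into $G_\alpha$, and apply Lemma~\ref{ext}(ii) or (iii). At limits take the common extension described above.

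Systems have hereditarily countable codes. Each requirement on them is $\varPi^1_1$ in the Borel codes, once covers witnessing smallness and countability are included in the code. So the requirements are $\Sigma_1$ over $L_{\omega_1}$. Always choose the $<_L$-least pair consisting of a code and a witness to the $\Sigma_1$ requirement. The sequence of codes is then $\Sigma_1$ over $L_{\omega_1}$, without parameters.

Argue in $L[a]$, where the properties of the systems persist by absoluteness. The equivalence relation $Q=\bigcup_\alpha Q_\alpha$ is $\Sigma_1$ over the hereditarily countable sets, that is, $\varSigma^1_2$. Each $Q_\alpha$ is countable and coded in $L$, so $Q$ never relates a constructible real to a new one. Also $\Gen\subseteq G_\alpha$ for all $\alpha$.

Let $b\in U$. By \eqref{inj}, Lemma~\ref{ext}(iii) and genericity, there are $\alpha$ and a standard $e$ with $a\mathrel{E_\alpha}e(a)$ and $b\mathrel{Q_\alpha}e(a)$. Thus every $Q$-class in $U$ meets $\Gen$. If $b\in\Gen$, we also get $b\mathrel{E_\alpha}a$. Hence the $c_\alpha$ combine into a definable cocycle $c$ on $\Gen^2$, and there $x\mathrel Qy$ iff $c(x,y)o=o$. The cocycle is full by Lemma~\ref{ext}(ii), as every condition meets $\Gen$.

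By Lemma~\ref{part}, $Q$ divides $U$ into $\kappa$ indiscernible cells. The relation $Q\cup(\dn\cap L)^2$ is as required.
\end{proof}

\section{Final remarks}

\begin{remark}\label{mathias}
Theorem~\ref{light} fails for a Mathias real $a$. Let $Q$ be a $\varSigma^1_2$ equivalence relation in $L[a]$ with $\dn\cap L$ as a class. It is a union of Borel sets coded in $L$. Their sections over constructible reals are countable, since an uncountable Borel set coded in $L$ contains a new real. By the Luzin--Novikov theorem in $L$ and absoluteness, $Q$-equivalent reals have the same $L$-degree. The set $b$ of every second element of $a$ satisfies $L\subsetneq L[b]\subsetneq L[a]$. So the cells of $a$ and $b$ are distinct, and the order of their degrees tells them apart.
\end{remark}

\begin{problem}
Can the parameter $\dn\cap V$ be removed from Theorem~\ref{two}? More modestly, does every Sacks extension contain an $\OD$ pair of non-$\OD$ sets of reals?
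\end{problem}

\begin{problem}
Does Theorem~\ref{two} have an analogue, with no well-ordering as a parameter, for Miller forcing?
\end{problem}

\section{History of the methods}\label{hist}

Section~\ref{seclight} follows the plan of Solovay and of Enayat and Kanovei \cite{EK}. Their double-bubble systems amount to Borel cocycles with values in the two-element group, and Lemma~\ref{part} generalizes their argument for non-definability. That a continuous injection on a perfect set is monotone on a perfect subset is classical.

The filters $R_x$ are a variant of Raisonnier's filters of splitting levels \cite{Rai}. Lemma~\ref{rich} combines an unbounded chain of length $\gb$ with continuum many almost disjoint selections from finite blocks. This device comes from Balcar and Vojt\'a\v s \cite{BV}, and from Simon's proof that Sacks forcing collapses the continuum to $\gb$ \cite{Sim}.

{\small
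\begin{thebibliography}{99}

\bibitem{BV} B. Balcar and P. Vojt\'a\v s, Almost disjoint refinement of families of subsets of $N$, \emph{Proc. Amer. Math. Soc.} 79 (1980).

\bibitem{CS} T. Carlson and S. Simpson, A dual form of Ramsey's theorem, \emph{Adv. Math.} 53 (1984).

\bibitem{EK} A. Enayat and V. Kanovei, An unpublished theorem of Solovay on OD partitions of reals into two non-OD parts, revisited, \emph{J. Math. Log.} 21 (2021); arXiv:2001.11058.

\bibitem{EKL} A. Enayat, V. Kanovei and V. Lyubetsky, On effectively indiscernible projective sets and the Leibniz--Mycielski axiom, \emph{Mathematics} 9 (2021).

\bibitem{Gray} C. Gray, \emph{Iterated forcing from the strategic point of view}, Ph.D. thesis, Berkeley, 1980.

\bibitem{Gri} S. Grigorieff, Combinatorics on ideals and forcing, \emph{Ann. Math. Logic} 3 (1971).

\bibitem{GL} M. Groszek and R. Laver, Finite groups of OD-conjugates, \emph{Period. Math. Hungar.} 18 (1987).

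\bibitem{KSZ} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem{Kec} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Mil} A. Miller, Rational perfect set forcing, in \emph{Axiomatic Set Theory}, Contemp. Math. 31, 1984.

\bibitem{Milliken} K. Milliken, A partition theorem for the infinite subtrees of a tree, \emph{Trans. Amer. Math. Soc.} 263 (1981).

\bibitem{Rai} J. Raisonnier, A mathematical proof of S. Shelah's theorem on the measure problem and related results, \emph{Israel J. Math.} 48 (1984).

\bibitem{Sim} P. Simon, Sacks forcing collapses $\mathfrak c$ to $\mathfrak b$, \emph{Comment. Math. Univ. Carolin.} 34 (1993).

\bibitem{Yung} C. Yung, Every subset of a topological Ramsey space is Ramsey in the Solovay model, arXiv:2609.11866, 2026.

\bibitem{Zap} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

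\end{thebibliography}
}

\end{document}
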